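\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{\bf Theorem}
\newtheorem{lem}{\bf Lemma}
\newtheorem{cor}{\bf Corollary}
\newtheorem{rem}{\bf Remark}

\def\im{\imath_{U;V}}
\def\p{\mathbb{P}}
\def\q{\mathbb{Q}}
\def\e{\mathbb{E}}

\begin{document}
\title{Sharp Mutual Covering via One Extra Pair}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The mutual covering lemma bounds the probability that two independent random codebooks contain no pair of codewords in a prescribed set. Liu, Yassaee and Verd\'u obtained a sharp single-shot version by applying Talagrand's concentration inequality to a weighted count of such pairs. We give a short elementary proof: add one codeword to each codebook, then use the union bound, a swap of two codewords, and Jensen's inequality. No concentration inequality, correlation inequality, second moment or induction is needed. The constants $(4,2,2)$ of the original bound become $(1,1,1)$, and none of these can be lowered. The same argument proves the covering lemma for $k$ codebooks, with $2^k-1$ in place of $k2^k$.
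\end{abstract}

\textbf{Keywords:} covering lemmas, network information theory, single-shot bounds, information density, exchangeability.

\section{Introduction}
Random coding arguments for broadcast channels and multiple descriptions require a compatible pair of codewords from two codebooks that were drawn independently. The \emph{mutual covering lemma} \cite{EGM}, \cite[Lemma~8.1]{NIT} says when such a pair is likely to exist.

In the single-shot setting, we are given a distribution $P_{UV}$ on arbitrary alphabets, a measurable set $\mathcal{F}\subseteq\mathcal{U}\times\mathcal{V}$, and integers $M,L\ge1$. The codebooks are
\begin{align}
(U_1,\dots,U_M,V_1,\dots,V_L)\sim P_U^{\otimes M}\times P_V^{\otimes L},
\label{e_books}
\end{align}
and the \emph{covering error} is
\begin{align}
q:=\p\left[\bigcap_{m=1}^M\bigcap_{l=1}^L\{(U_m,V_l)\notin\mathcal{F}\}\right].
\label{e_q}
\end{align}
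Write $\im:=\log\frac{{\rm d}P_{UV}}{{\rm d}(P_U\times P_V)}$ for the information density,\footnote{The functions $\log$ and $\exp$ share a base greater than $1$, while $\ln$ and $\exp_e$ are natural. If $P_{UV}$ has a part singular with respect to $P_U\times P_V$, then $\im=+\infty$ on that part.} and for $\gamma\in\mathbb{R}$ put
\begin{align}
\mathcal{G}:=\mathcal{F}\cap\{\im\le\log ML-\gamma\},
\qquad
p:=P_{UV}(\mathcal{G}).
\label{e_p}
\end{align}
The main result of Liu, Yassaee and Verd\'u \cite[Lemma~5]{LYV} is that, for $\gamma>0$,
\begin{align}
q\le\exp_e\left(-\frac{p}{4\exp(-\gamma)+2M^{-1}+2L^{-1}}\right).
\label{e_lyv}
\end{align}
From it they obtain the doubly exponential decay of the covering error, an error exponent for the broadcast channel, and the exact error exponent of joint distribution simulation.

In this paper we prove \eqref{e_lyv} from first principles, with all three coefficients equal to $1$. We ask what happens when covering has failed and one extra pair $(U_0,V_0)\sim P_{UV}$ is added to the codebooks.
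\begin{itemize}
\item With probability at least $p$, the failure is repaired. Either $U_0$ alone repairs it, or $V_0$ alone does, or both are needed.
\item After a change of measure, swapping $V_0$ with an old codeword reduces the third case to the first.
\item By Jensen's inequality, one more codeword in a codebook of size $M$ repairs a failure with conditional probability at most $\frac1M\ln\frac1q$.
\end{itemize}
The three cases produce the three terms of the denominator.

Section~\ref{sec_previous} reviews earlier bounds and the origins of the ideas used here. Section~\ref{sec_results} states the results for two codebooks, and Section~\ref{sec_ext} the result for several. The proofs occupy Sections~\ref{sec_proof}--\ref{sec_multi}. A reader interested only in \eqref{e_lyv} can go directly to Section~\ref{sec_proof}.

\section{Previous Covering Bounds and Their Proofs}
\label{sec_previous}
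El Gamal and van der Meulen \cite{EGM} applied Chebyshev's inequality to the number of pairs in $\mathcal{F}$. Single-shot forms of their argument appear in \cite{RSW} and \cite[Lemma~4]{LYV}. Liu, Cuff and Verd\'u conditioned on one codebook instead, and changed the distribution of a codeword in the other.

\begin{lem}[Liu, Cuff and Verd\'u \cite{LCV}]
In the setting \eqref{e_books}--\eqref{e_q}, for all $\delta,\gamma>0$,
\begin{align}
q\le P_{UV}(\mathcal{F}^c)
+P_{UV}\big(\exp(\im)>ML\exp(-\gamma)-\delta\big)
+\frac{\min\{M,L\}-1}{\delta}+e^{-\exp(\gamma)}.
\end{align}
\end{lem}

These proofs are elementary, but for memoryless sources and positive rates the resulting bounds decay only exponentially in the blocklength. Doubly exponential decay for typical sets was obtained from Suen's correlation inequality by Krithivasan and Pradhan \cite{KP}; see also \cite{Nazari}. The general single-shot result is the following.

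\begin{lem}[Liu, Yassaee and Verd\'u {\cite[Lemma~5]{LYV}}]\label{lem_lyv}
In the setting \eqref{e_books}--\eqref{e_p}, the bound \eqref{e_lyv} holds for every $\gamma>0$.
\end{lem}

The proof in \cite{LYV} studies the weighted sum
\begin{align}
\frac1{ML}\sum_{m,l}\exp(\im(U_m;V_l))\,1\{(U_m,V_l)\in\mathcal{G}\}.
\label{e_sum}
\end{align}
It verifies a one-sided Lipschitz condition, estimates the second moments of the row and column sums, and invokes a lower-tail inequality of Talagrand. The latter is proved in \cite[Theorem~8.6]{BLM} by Marton's transportation method.

\begin{rem}\normalfont
The bound \eqref{e_lyv} has the shape of Janson's inequality \cite{Janson}, of which Riordan and Warnke give a weighted version \cite[Remark~3]{RW}. This suggests another route, through codebooks of Poisson size, and the constants in Theorem~\ref{thm_main} below are those one would expect from it. That route keeps the sum \eqref{e_sum} and its second moments. It also needs Janson's inequality, whose proof combines Harris' correlation inequality with a differential inequality for a Laplace transform. The contribution of the present paper is a proof that needs none of these tools.
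\end{rem}

\begin{rem}\normalfont
Our ingredients have precedents. Adding a solution to a random instance is known as planting \cite{AC}. Mossel, Niles-Weed, Sun and Zadik \cite{MNSZ} combined it with a truncated second moment to prove the spread lemma. Exchanging a fresh sample with an old one is the usual leave-one-out symmetry, as in the sampling lemma of G\"artner and Welzl \cite{GW}. The expression of $q$ as a moment of a conditional probability appears in \cite{LCV}, and Jensen's inequality is applied to it in the \emph{converse} part of \cite[Theorem~1]{LYV}. The choice of a minimal set in Section~\ref{sec_multi} is akin to the minimum fragments of Park and Pham \cite{PP}. We do not know of an earlier proof that combines these ideas as below.
\end{rem}

\section{Summary of the Results}
\label{sec_results}
\subsection{The Mutual Covering Bound}
\begin{thm}\label{thm_main}
In the setting \eqref{e_books}--\eqref{e_p}, for every $\gamma\in\mathbb{R}$,
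\begin{align}
q\le\exp_e\left(-\frac{p}{\exp(-\gamma)+M^{-1}+L^{-1}}\right).
\label{e_main}
\end{align}
\end{thm}
Theorem~\ref{thm_main} is proved in Section~\ref{sec_proof}. It implies Lemma~\ref{lem_lyv}, with an exponent at least twice as large, so it can replace that lemma in each of its applications.

\subsection{The Typical and Worst Cases}
Two regimes are distinguished in \cite{LYV}. In the typical case one bounds $q$ when $P_{UV}(\mathcal{F})$ stays away from zero. In the worst case one bounds $q-P_{UV}(\mathcal{F}^c)$ uniformly in $\mathcal{F}$. Theorem~\ref{thm_main} covers both.

\begin{cor}
Let $\kappa:=(\exp(-\gamma)+M^{-1}+L^{-1})^{-1}$ and $\epsilon:=P_{UV}(\im>\log ML-\gamma)$. Then, for every $\mathcal{F}$,
\begin{align}
q&\le e^{-\kappa(P_{UV}(\mathcal{F})-\epsilon)},\label{e_typ}\\
q&\le P_{UV}(\mathcal{F}^c)+\epsilon+e^{-\kappa}.\label{e_worst}
\end{align}
\end{cor}
\begin{proof}
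Use $q\le e^{-\kappa p}$ and $p\ge P_{UV}(\mathcal{F})-\epsilon$. For \eqref{e_worst}, note also that $e^{-\kappa p}\le1-p+pe^{-\kappa}$ by convexity.
\end{proof}

For example, take $P_{UV}=P_{\sf UV}^{\otimes n}$ with $I({\sf U;V})<\infty$, and let $M=\lceil\exp(nR_1)\rceil$ and $L=\lceil\exp(nR_2)\rceil$ with $R_1,R_2>0$. For $\tau>0$ choose $\gamma=n(R_1+R_2-I({\sf U;V})-\tau)$, so that $\epsilon\to0$ by the law of large numbers. If $P_{UV}(\mathcal{F})$ is bounded away from zero, then \eqref{e_typ} gives, on letting $\tau\downarrow0$,
\begin{align}
\liminf_{n\to\infty}\frac1n\log\log\frac1q\ge\min\{R_1,\,R_2,\,R_1+R_2-I({\sf U;V})\}.
\end{align}
This is the doubly exponential rate shown to be exact in \cite[Theorem~1]{LYV}.

\subsection{Optimality of the Constants}
No coefficient in \eqref{e_main} can be reduced, even at the price of increasing the other two.
\begin{thm}\label{thm_opt}
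Let $a,b,c>0$. Suppose that
\begin{align}
q\le\exp_e\left(-\frac{p}{a\exp(-\gamma)+bM^{-1}+cL^{-1}}\right)
\label{e_abc}
\end{align}
for all $P_{UV}$ on finite alphabets, all $\mathcal{F}$, $M$, $L$, and all $\gamma>0$. Then $a,b,c\ge1$.
\end{thm}
The examples that prove Theorem~\ref{thm_opt} are in Section~\ref{sec_opt}.

\section{Extension to Several Codebooks}
\label{sec_ext}
Fix $P_{ZV_1\cdots V_k}=P_ZP_{V_1\cdots V_k|Z}$ and positive integers $M_1,\dots,M_k$. For nonempty $\mathcal{S}\subseteq\{1,\dots,k\}$, write $v_{\mathcal{S}}:=(v_i)_{i\in\mathcal{S}}$ and
\begin{align}
\imath_{\mathcal{S}}(z,v_{\mathcal{S}}):=
\log\frac{{\rm d}P_{V_{\mathcal{S}}|Z=z}}{{\rm d}\prod_{i\in\mathcal{S}}P_{V_i|Z=z}}(v_{\mathcal{S}}).
\end{align}

\begin{thm}\label{thm_multi}
Let $Z\sim P_Z$. Given $Z=z$, let $V_{i,m}\sim P_{V_i|Z=z}$, for $1\le i\le k$ and $1\le m\le M_i$, be independent. For a measurable set $\mathcal{F}\subseteq\mathcal{Z}\times\mathcal{V}_1\times\dots\times\mathcal{V}_k$ and $\gamma\in\mathbb{R}$, define
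\begin{align}
\mathcal{G}:=\mathcal{F}\cap\bigcap_{\mathcal{S}\ne\emptyset}
\left\{\imath_{\mathcal{S}}\le\sum_{i\in\mathcal{S}}\log M_i-\gamma\right\}.
\label{e_Gmulti}
\end{align}
Then, with $(Z,V_1,\dots,V_k)\sim P_{ZV_1\cdots V_k}$ on the right side,
\begin{align}
\p\left[\bigcap_{m_1,\dots,m_k}\{(Z,V_{1,m_1},\dots,V_{k,m_k})\notin\mathcal{F}\}\right]
\le\e\left[\exp_e\left(-\frac{\p[(Z,V_1,\dots,V_k)\in\mathcal{G}\,|\,Z]}{(2^k-1)\exp(-\gamma)}\right)\right].
\end{align}
\end{thm}
This implies \cite[Lemma~6]{LYV}, where the constant is $k2^k$. The proof is in Section~\ref{sec_multi}.

\section{Proof of the Mutual Covering Bound}
\label{sec_proof}
\begin{proof}[Proof of Theorem~\ref{thm_main}]
We may assume $q>0$. Add a pair $(U_0,V_0)$ independent of the codebooks. We use two probability measures, which differ only in the law of this pair: it is $P_U\times P_V$ under $\p$, and $P_{UV}$ under $\q$.

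Call $(m,l)$ a \emph{hit} if $(U_m,V_l)\in\mathcal{F}$. Let $E$ be the event that $\{1,\dots,M\}\times\{1,\dots,L\}$ contains no hit, so that $\p[E]=\q[E]=q$. Define
\begin{align*}
A&:=E\cap\{(0,l)\text{ is a hit for some }l\ge1\},\\
B&:=E\cap\{(m,0)\text{ is a hit for some }m\ge1\},\\
C&:=\big\{(0,0)\text{ is the unique hit in }\{0,\dots,M\}\times\{0,\dots,L\}\big\}.
\end{align*}

\emph{1) Union bound.} If $E$ occurs and $(U_0,V_0)\in\mathcal{G}$, then one of $A$, $B$, $C$ occurs. The event $A$ does not involve $V_0$ and $B$ does not involve $U_0$, so each has the same probability under $\q$ as under $\p$. On $\{(U_0,V_0)\in\mathcal{G}\}$ we have ${\rm d}\q/{\rm d}\p\le ML\exp(-\gamma)$, by \eqref{e_p}. Hence
\begin{align}
pq=\q[E,\ (U_0,V_0)\in\mathcal{G}]\le\p[A]+\p[B]+ML\exp(-\gamma)\,\p[C].
\label{e_union}
\end{align}

\emph{2) Swap.} For $1\le l\le L$, swapping $V_0$ with $V_l$ preserves $\p$ and turns $C$ into the event that $(0,l)$ is the unique hit. These $L$ events are disjoint and contained in $A$. Hence
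\begin{align}
L\,\p[C]\le\p[A].
\label{e_swap}
\end{align}

\emph{3) Jensen's inequality.} Let $X:=P_U(\{u\colon(u,V_l)\notin\mathcal{F}\text{ for all }1\le l\le L\})$. Conditioning on $V_1,\dots,V_L$ gives $q=\e[X^M]$ and $\p[A]=\e[X^M(1-X)]$. Since $\e[X^{M+1}]\ge(\e[X^M])^{1+1/M}$ and $1-t\le\ln\frac1t$,
\begin{align}
\p[A]\le q\left(1-q^{1/M}\right)\le\frac qM\ln\frac1q,
\qquad\text{and likewise}\qquad
\p[B]\le\frac qL\ln\frac1q.
\label{e_jensen}
\end{align}

Substitute \eqref{e_swap} and \eqref{e_jensen} into \eqref{e_union} and divide by $q$. The result is
\begin{align*}
p\le\left(\frac1M+\frac1L+\exp(-\gamma)\right)\ln\frac1q,
\end{align*}
which is \eqref{e_main}.
\end{proof}

\section{Proof of the Optimality of the Constants}
\label{sec_opt}
\begin{proof}[Proof of Theorem~\ref{thm_opt}]
First let $U$ be Bernoulli with mean $s\in(0,1)$, let $V$ be constant, and let $\mathcal{F}=\{u=1\}$. Take $M=1$, $L\ge2$ and $\gamma=\log L$. Then $\im=0$, $p=s$ and $q=1-s$, so \eqref{e_abc} reads
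\begin{align}
\frac1s\ln\frac1{1-s}\ge\frac1{b+(a+c)/L}.
\end{align}
Letting $L\to\infty$ and $s\downarrow0$ gives $b\ge1$. Exchanging the roles of the codebooks gives $c\ge1$.

Next let $U=V$ be equiprobable on $n^3$ points, where $n\ge2$, and let $\mathcal{F}$ be the diagonal. Take $M=L=n^2$ and $\gamma=\log n$. On $\mathcal{F}$ we have $\im=\log n^3=\log ML-\gamma$, so $p=1$. The first codebook occupies at most a fraction $1/n$ of the alphabet, so $q\ge(1-1/n)^{n^2}$. Thus \eqref{e_abc} implies
\begin{align}
n\ln\frac{n}{n-1}\ge\frac1{a+(b+c)/n}.
\end{align}
Letting $n\to\infty$ gives $a\ge1$.
\end{proof}

\section{Proof of the Extension to Several Codebooks}
\label{sec_multi}
\begin{proof}[Proof of Theorem~\ref{thm_multi}]
It suffices to prove the bound given $Z=z$ and then average, so we drop $Z$ from the notation. Let $q$ be the probability that covering fails, which we may assume positive, and let $p:=P_{V_1\cdots V_k}(\mathcal{G})$. Add a tuple $(V_{1,0},\dots,V_{k,0})$ independent of the codebooks, with law $\prod_iP_{V_i}$ under $\p$ and law $P_{V_1\cdots V_k}$ under $\q$.

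Call $(m_1,\dots,m_k)\in\prod_i\{0,\dots,M_i\}$ a hit if $(V_{1,m_1},\dots,V_{k,m_k})\in\mathcal{F}$. Let $\mathcal{I}_{\mathcal{S}}$ consist of the index tuples with $m_i\ge1$ for all $i\notin\mathcal{S}$. Covering fails exactly when $\mathcal{I}_\emptyset$ contains no hit. For $\mathcal{S}\ne\emptyset$, define
\begin{align*}
A_{\mathcal{S}}:=\{\mathcal{I}_{\mathcal{S}}\text{ contains a hit, and every hit in }\mathcal{I}_{\mathcal{S}}\text{ has }m_i=0\text{ for all }i\in\mathcal{S}\}.
\end{align*}

\emph{1) Union bound.} Suppose that covering fails and the added tuple lies in $\mathcal{G}$. Then $(0,\dots,0)$ is a hit, so there is an inclusion-minimal $\mathcal{S}$ such that $\mathcal{I}_{\mathcal{S}}$ contains a hit, and $\mathcal{S}\ne\emptyset$. A hit in $\mathcal{I}_{\mathcal{S}}$ with $m_i\ge1$ for some $i\in\mathcal{S}$ would lie in $\mathcal{I}_{\mathcal{S}\setminus\{i\}}$, contradicting minimality. So $A_{\mathcal{S}}$ occurs.

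The event $A_{\mathcal{S}}$ involves the added tuple only through $(V_{i,0})_{i\in\mathcal{S}}$. Keeping only the constraint on $\imath_{\mathcal{S}}$ in \eqref{e_Gmulti} and changing the measure of these coordinates, we obtain
\begin{align}
pq\le\exp(-\gamma)\sum_{\mathcal{S}\ne\emptyset}\p[A_{\mathcal{S}}]\prod_{i\in\mathcal{S}}M_i.
\label{e_munion}
\end{align}

\emph{2) Swap.} Fix $\mathcal{S}$ and $j\in\mathcal{S}$. For each $i\in\mathcal{S}\setminus\{j\}$, choose $r_i\in\{1,\dots,M_i\}$ and swap $V_{i,0}$ with $V_{i,r_i}$. This preserves $\p$. It turns $A_{\mathcal{S}}$ into the event that $\mathcal{I}_{\mathcal{S}}$ contains a hit and that all its hits have $m_j=0$ and $m_i=r_i$ for $i\in\mathcal{S}\setminus\{j\}$. Such hits lie in $\mathcal{I}_{\{j\}}\subseteq\mathcal{I}_{\mathcal{S}}$, so the new event is contained in $A_{\{j\}}$. Different choices of $(r_i)$ give disjoint events. Hence
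\begin{align}
\p[A_{\mathcal{S}}]\prod_{i\in\mathcal{S}}M_i\le M_j\,\p[A_{\{j\}}].
\label{e_mswap}
\end{align}

\emph{3) Jensen's inequality.} Condition on the original codebooks other than the $j$th. Let $X$ be the $P_{V_j}$-probability that a codeword forms no tuple in $\mathcal{F}$ with them. Then $q=\e[X^{M_j}]$ and, as in \eqref{e_jensen},
\begin{align}
M_j\,\p[A_{\{j\}}]=M_j\,\e[X^{M_j}(1-X)]\le q\ln\frac1q.
\label{e_mjensen}
\end{align}

The sum in \eqref{e_munion} has $2^k-1$ terms, so \eqref{e_mswap} and \eqref{e_mjensen} give $p\le(2^k-1)\exp(-\gamma)\ln\frac1q$, as required.
\end{proof}

\section{Conclusion}
The sharp mutual covering lemma and its multivariate form follow from the effect of adding one codeword to each codebook, and for two codebooks this argument gives the best constants. It bounds the probability of having no pair in $\mathcal{F}$ directly, which is all that the covering lemmas assert. It does not address the rest of the lower tail of sums such as \eqref{e_sum}, for which Talagrand's inequality is used again in the analysis of the weighted sampler in \cite{LYV}.

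\end{document}
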